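\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\proj}{\operatorname{proj}}
\newcommand{\inj}{\operatorname{inj}}
\def\mc{\mathcal}

\begin{document}

\title[$m$-cluster tilted algebras of type $A_n$ by gluing]{A gluing proof of the derived equivalence classification of $m$-cluster tilted algebras of type $A_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Murphy's theorem that a connected component of an $m$-cluster tilted algebra of type $A_n$ is determined up to derived equivalence by its numbers of vertices and of oriented $(m+2)$-cycles. Such a component is glued together from cycles and lines. The Nakayama functor shows that the places of gluing do not matter, so no mutations and no reduction algorithm are needed.
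\end{abstract}
\maketitle

\section{Introduction}

The $m$-cluster categories \cite{T} generalize the cluster categories of \cite{BMRRT} and model the generalized cluster complexes of Fomin and Reading \cite{FR}. Let $k$ be an algebraically closed field and let $m,n\geqslant 1$. In type $A_n$ the $m$-cluster category is the orbit category $\mc{C}_m=\mc{D}^b(kA_n)/\tau^{-1}[m]$, with $\tau$ the Auslander-Reiten translate and $[1]$ the suspension.

\begin{defn}
An object $T$ of $\mc{C}_m$ is \emph{$m$-cluster tilting} if, for every object $X$, each of the conditions
\begin{enumerate}
\item $\Hom_{\mc{C}_m}(T,X[t])=0$ for $1\leqslant t\leqslant m$,
\item $\Hom_{\mc{C}_m}(X,T[t])=0$ for $1\leqslant t\leqslant m$
\end{enumerate}
is equivalent to $X\in\add(T)$. We take $T$ to be basic, and call $\End_{\mc{C}_m}(T)$ an \emph{$m$-cluster tilted algebra of type $A_n$}.
\end{defn}

Buan and Vatne \cite{BV} classified these algebras up to derived equivalence for $m=1$, and Murphy \cite{Mu} did so for all $m$. The purpose of this paper is to give a simpler proof of Murphy's result.

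\begin{thm}\label{main}
Let $\Lambda$ and $\Lambda'$ be connected components of $m$-cluster tilted algebras of types $A_n$ and $A_{n'}$. Then $\Lambda$ and $\Lambda'$ are derived equivalent if and only if their quivers have the same number of vertices and the same number of oriented $(m+2)$-cycles with full relations.
\end{thm}

Here an oriented cycle visits no vertex twice, and it has \emph{full relations} if any two consecutive arrows on it have product zero. The condition on vertices is left implicit in \cite[thm 1.2]{Mu} and appears in \cite[thm 4.1]{Mu}. Example \ref{vertices} shows that it cannot be dropped.

The proof in \cite{Mu} uses three families of tilting complexes, a list of twenty-six local mutations and an algorithm in several stages. Bobi\'nski and Buan \cite{BB} for $m=1$, and Bustamante and Gubitosi \cite{BG} in general, went on to describe all algebras in these derived equivalence classes. They work with sequences of Brenner-Butler tilts, and \cite{BG} relies on Murphy's reduction. The theorem can also be deduced from the derived classification of all gentle algebras \cite{APS}, \cite{O} (see also \cite{LP}), which rests on a surface model of the derived category and on the classification of line fields on surfaces.

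Our proof uses only Happel's description of $\mc{D}^b(kA_n)$ and Rickard's theorem, both stated below. A component is obtained by gluing cycles and lines at certain vertices, which we call outer, and we prove two facts about this operation.
\begin{itemize}
\item Up to shift, the projectives at the outer vertices lie in a single orbit of the Nakayama functor (proposition \ref{rotate}).
\item A derived equivalence which respects the projective at the gluing vertex extends to the glued algebra (proposition \ref{glue}).
\end{itemize}
Together they make gluing a commutative and associative operation on equivalence classes. It then only remains to count the pieces.

Both facts have precedents. The first is in substance the computation behind the invariant of Avella-Alaminos and Geiss \cite{AG}; see also \cite{GZ} and \cite{OPS}. The second is modelled on the theorem of Barot and Lenzing on one-point extensions \cite{BL}, and the operation itself is the simple gluing whose Gorenstein properties were studied by Lu \cite{Lu}. We prove both directly. Our contribution is to combine them so that they replace the reduction algorithm.

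In section \ref{sec:m_clust} we describe the algebras by chords in a polygon. Section \ref{sec:tilt} introduces gluing, reads off the number of cycles from the Cartan matrix and constructs the derived equivalences. In section \ref{sec:normal} we reduce to a normal form and prove theorem \ref{main}.

\section{$m$-cluster tilted algebras}\label{sec:m_clust}

Functors are $k$-linear, modules are finite dimensional right modules, and paths are composed from left to right. For a vertex $x$ of the quiver of an algebra $\Lambda$ we write $P_x=e_x\Lambda$, $I_x$ and $S_x$ for the indecomposable projective, the indecomposable injective and the simple module. Thus $\Hom(P_y,P_x)=e_x\Lambda e_y$.

Label the corners of a convex $p$-gon anti-clockwise by $\mathbb{Z}/p$. A \emph{chord} is a side or a diagonal, and two chords \emph{cross} if they meet at a single point which is not a corner. The chords at a corner $v$ are totally ordered: $\{v,w\}<_v\{v,w'\}$ if $w$ precedes $w'$ in the list $v+1,v+2,\ldots,v-1$.

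\begin{defn}
Let $G$ be a set of pairwise non-crossing chords. The quiver $Q_G$ has vertex set $G$. It has an arrow $x\rightarrow y$, said to be \emph{at $v$}, whenever $y$ is the immediate successor of $x$ among the chords of $G$ at a corner $v$. The algebra $\Lambda_G$ is the quotient of $kQ_G$ by all paths of length two whose arrows are at different corners.
\end{defn}

The non-zero paths form a basis of $\Lambda_G$. They are the trivial paths and one path from $x$ to $y$ for each pair with $x<_vy$ for some $v$. In particular no non-zero path visits a vertex twice, $e_x\Lambda_Ge_x=k$, and $\dim e_x\Lambda_Ge_y\leqslant1$.

\begin{defn}
The \emph{cells} of $G$ are the convex polygons into which $G$ cuts the given polygon. A cell is \emph{closed} if all its sides belong to $G$. We call $G$ a \emph{diagram} if $p\geqslant3$ and the chords of $G$ form a connected graph containing every corner.
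\end{defn}

The next result is known. The polygon model goes back to \cite{CCS}, \cite{FR}, \cite{BM} and \cite{T}, and the quiver with relations was found in \cite[section 2]{Mu}. We include a proof, starting from the following facts \cite[I.5.6]{Ha}.

The indecomposables of $\mc{D}^b(kA_n)$ form the mesh category of $\mathbb{Z}A_n$. They can be written $X(a,b)$, for integers with $0<b-a<n+1$, in such a way that
$$\tau^{-1}X(a,b)=X(a+1,b+1),\qquad X(a,b)[1]=X(b,a+n+1).$$
The indecomposables which receive a non-zero morphism from $X(a,b)$ are
\begin{equation}\label{hammock}
X(a+\alpha,b+\beta),\qquad 0\leqslant\alpha<b-a,\quad 0\leqslant\beta<n+1-(b-a),
\end{equation}
and these $\Hom$ spaces are one dimensional. If three indecomposables have the same first co-ordinate, or the same second co-ordinate, then a composition of two non-zero morphisms between them is non-zero.

\begin{prop}\label{model}
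A connected component of an $m$-cluster tilted algebra of type $A_n$ is isomorphic either to $k$ or to $\Lambda_G$ for a diagram $G$ whose closed cells are all $(m+2)$-gons.
\end{prop}

\begin{proof}
Let $N=(n+1)m+2$. Call a diagonal $\{i,j\}$ of the $N$-gon \emph{allowable} if the number of anti-clockwise steps from $i$ to $j$ is $1$ modulo $m$. This is symmetric in $i$ and $j$, as $N\equiv2\pmod m$. There are $n$ allowable diagonals at each corner, so $nN/2$ in all.

\smallskip
\noindent$\bullet$ \textit{Objects.} Attach to $X=X(a,b)$ the allowable diagonal $\delta(X)=\{i,j\}$, where $i=am$ and $j=bm+1$. The functors $[1]$ and $\tau^{-1}$ rotate $\delta(X)$ by $-1$ and by $m$ steps, so $F=\tau^{-1}[m]$ fixes it. The image of $\delta$ is closed under rotation and contains the allowable diagonals at $0$, so it contains all allowable diagonals. Since $F$ increases $a+b$ by $N$, each $F$-orbit contains exactly two of the $nN$ objects with $0\leqslant a+b<2N$. Hence there are $nN/2$ orbits, and $\delta$ is a bijection from the indecomposables of $\mc{C}_m$ to the allowable diagonals.

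\smallskip
\noindent$\bullet$ \textit{Morphisms.} The objects \eqref{hammock} have the diagonals
\begin{equation}\label{list}
\{i+\alpha m,\ j+\beta m\}.
\end{equation}
These are pairwise distinct, because $i\leqslant i+\alpha m<j\leqslant j+\beta m<i+N$. So for $Y$ indecomposable, $\Hom_{\mc{C}_m}(X,Y)=\bigoplus_h\Hom(X,F^hY)$ is one dimensional if $\delta(Y)$ occurs in \eqref{list}, and is zero otherwise. The diagonal \eqref{list} crosses $\delta(X)$ exactly when $\alpha,\beta>0$.

\smallskip
\noindent$\bullet$ \textit{Extensions.} It follows that $\Hom_{\mc{C}_m}(X,Y[t])\neq0$ if and only if $\delta(Y)$ has the form $\{i+\alpha m+t,\ j+\beta m+t\}$. For $1\leqslant t\leqslant m$ these are precisely the pairs $\{i+g,j+h\}$ with
$$0<g<j-i,\qquad 0<h<N-(j-i),\qquad g\equiv h\pmod m,$$
that is, the allowable diagonals crossing $\delta(X)$. Thus $m$-cluster tilting objects $T$ correspond to maximal sets $\mc{T}$ of non-crossing allowable diagonals.

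Each side of a cell of $\mc{T}$ spans a number of steps which is $1$ modulo $m$, and these numbers add up to $N$. So the number of sides is $2$ modulo $m$, and hence at least $m+2$. If it were larger, the diagonal cutting off $m+1$ consecutive sides would be allowable and could be added to $\mc{T}$. Hence every cell is an $(m+2)$-gon.

\smallskip
\noindent$\bullet$ \textit{Endomorphisms.} Let $X\neq Y$ be indecomposable summands of $T$. Their diagonals do not cross, so $\Hom_{\mc{C}_m}(X,Y)\neq0$ if and only if $\delta(Y)$ occurs in \eqref{list} with exactly one of $\alpha,\beta$ zero. This says that $\delta(X)<_v\delta(Y)$ at a common corner $v$.

Now take non-zero morphisms $X\rightarrow Y\rightarrow Z$ of this kind and lift them to $\mc{D}^b(kA_n)$. Each lift fixes the co-ordinate belonging to its common corner and increases the other one. If the two corners agree, the same co-ordinate is fixed throughout and the composition is non-zero. If they differ, both co-ordinates increase. The composition is then zero, since otherwise $\delta(Z)$ would cross $\delta(X)$.

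Choosing a non-zero morphism for each arrow of $Q_{\mc{T}}$ therefore gives a homomorphism $\Lambda_{\mc{T}}\rightarrow\End_{\mc{C}_m}(T)^{\mathrm{op}}$ which takes the basis of paths to a basis. A reflection of the polygon reverses all the orders $<_v$. After replacing $\mc{T}$ by its mirror image we thus have $\End_{\mc{C}_m}(T)\cong\Lambda_{\mc{T}}$.

\smallskip
\noindent$\bullet$ \textit{Components.} The components of $\Lambda_{\mc{T}}$ are the algebras $\Lambda_G$, with $G$ a connected component of the graph formed by $\mc{T}$. A single chord gives $k$. Any other $G$ is a diagram in the convex hull of its endpoints, and passing to this polygon does not change the orders. A diagonal of $\mc{T}$ which entered a closed cell of $G$ would have to join two of its corners, and so would belong to $G$. Hence the closed cells of $G$ are cells of $\mc{T}$.
\end{proof}

\begin{ex}\label{vertices}
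For $m=2$ and $n=3$, the diagonals $\{0,3\}$, $\{0,5\}$ and $\{6,9\}$ of the decagon give the algebra $kA_2\times k$. Neither component has a cycle, but the two are not derived equivalent.
\end{ex}

\section{Tilting complexes and gluing}\label{sec:tilt}

From now on we work with arbitrary diagrams. A chord of a diagram is \emph{outer} if it is a side of the polygon.

\begin{defn}
Let $c=\{v,v+1\}$ and $d=\{w,w+1\}$ be outer chords of diagrams $G$ and $H$. Glue the two polygons along these sides, identifying $v$ with $w+1$ and $v+1$ with $w$, and redraw the result as a convex polygon. The diagram obtained is the \emph{sum} $G\#_{c,d}H$, or $G\#H$ for short. In it $c$ and $d$ become one chord, which we call $c$.
\end{defn}

At $v$ the chords of $H$ come before those of $G$, and at $v+1$ they come after, with $c$ as the common element. So $Q_{G\#H}$ is obtained from $Q_G$ and $Q_H$ by identifying one vertex. An arrow of $Q_G$ into $c$ and an arrow of $Q_H$ out of $c$ are both at $v+1$. An arrow of $Q_H$ into $c$ and an arrow of $Q_G$ out of $c$ are both at $v$. Hence \emph{the only relations of $\Lambda=\Lambda_{G\#H}$ are those of $\Lambda_G$ and those of $\Lambda_H$}.

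A non-zero path visits $c$ at most once. Therefore $e_x\Lambda e_y=e_x\Lambda_Ge_y$ for $x,y\in G$, and likewise for $H$. For $x\in G$ and $y\in H$, multiplication gives isomorphisms
\begin{equation}\label{factor}
e_x\Lambda e_c\otimes_k e_c\Lambda e_y\cong e_x\Lambda e_y,\qquad
e_y\Lambda e_c\otimes_k e_c\Lambda e_x\cong e_y\Lambda e_x.
\end{equation}

There are two kinds of diagram in which every chord is outer, since a connected graph can omit at most one side.
\begin{itemize}
\item The \emph{cycle} $Z_p$, $p\geqslant3$, consists of all sides of a $p$-gon. Its quiver is an oriented $p$-cycle.
\item The \emph{line} $L_t$, $t\geqslant2$, consists of all sides but one of a $(t+1)$-gon. Its quiver is $1\rightarrow2\rightarrow\cdots\rightarrow t$.
\end{itemize}
In both algebras every path of length two is zero.

\begin{lem}\label{pieces}
Every diagram $G$ is an iterated sum of lines and cycles, with one $Z_p$ for each closed cell with $p$ sides. These $Z_p$ give all the oriented cycles of $Q_G$, and each of them has full relations. Moreover $G$ has at least two outer chords.
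\end{lem}

\begin{proof}
This is clear for lines and cycles. Any other diagram has a chord $c$ which is not outer, and $c$ cuts the polygon into two smaller ones. Let $G_1$ and $G_2$ be the sets of chords of $G$ in these, so that both contain $c$. They are connected, because a walk in $G$ can leave and re-enter either piece only at the ends of $c$. So they are diagrams, $G=G_1\#G_2$, and we use induction. The cells of $G$ are those of $G_1$ and $G_2$. An oriented cycle of $Q_G$ lies in $Q_{G_1}$ or in $Q_{G_2}$, as these share just one vertex. Finally, each $G_i$ has an outer chord other than $c$, and this remains outer in $G$.
\end{proof}

Let $s(G)$ be the number of chords of $G$ and $r(G)$ the number of closed cells. Both $s-1$ and $r$ are additive on sums. The next lemma is a special case of a result of Bessenrodt and Holm \cite{BH}, for which gluing gives a quick proof.

\begin{lem}\label{cartan}
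The Cartan matrix $C(x,y)=\dim e_x\Lambda_Ge_y$ of a diagram $G$, reduced modulo $2$, has nullity $r(G)$.
\end{lem}

\begin{proof}
For a line the matrix is unitriangular. For a cycle it is the identity plus a cyclic permutation matrix, so its kernel modulo $2$ consists of the constant vectors. By lemma \ref{pieces} it remains to show that the nullity is additive on a sum $G_1\#G_2$ glued at $c$. Use the entry $C(c,c)=1$ to clear its row and column. This shows that $C$ has the same nullity as the matrix
$$\big(C(x,y)-C(x,c)C(c,y)\big)_{x,y\neq c}.$$
By \eqref{factor} this matrix is block diagonal. Its two blocks are the matrices obtained in the same way from $G_1$ and $G_2$.
\end{proof}

We now construct derived equivalences, using Rickard's theorem in the following form.

\begin{thm}[{\cite[thm 6.4 and section 8]{Ri}}]\label{rickard}
Let $\Lambda$ and $\Lambda'$ be finite dimensional algebras given by quivers with relations.
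\begin{enumerate}
\item They are derived equivalent if and only if $K^b(\proj\Lambda)$ and $K^b(\proj\Lambda')$ are equivalent as triangulated categories.
\item Let $T=\bigoplus_xT_x$ be a tilting complex over $\Lambda$. That is, $\add(T)$ generates $K^b(\proj\Lambda)$ as a triangulated category and $\Hom(T,T[i])=0$ for $i\neq0$. Suppose an isomorphism $\Lambda'\cong\End(T)$ takes each $e_x$ to the projection onto $T_x$. Then there is a triangle equivalence $K^b(\proj\Lambda')\rightarrow K^b(\proj\Lambda)$ taking each $P_x$ to $T_x$.
\end{enumerate}
\end{thm}

Write $\mc{K}(G)=K^b(\proj\Lambda_G)$.

\begin{prop}\label{rotate}
For any two outer chords $c$ and $d$ of a diagram $G$ there is a triangle auto-equivalence of $\mc{K}(G)$ taking $P_c$ to $P_d$.
\end{prop}

\begin{proof}
For a corner $v$, let $M_v$ be the representation with $k$ on each chord at $v$, the identity on each arrow at $v$, and zero elsewhere. It is uniserial, and its top is at the least chord. If $x$ is a chord at $v$, write $M_v^{\geqslant x}$ and $M_v^{>x}$ for the submodules supported on the indicated chords, and $M_v^{<x}$ and $M_v^{\leqslant x}$ for the respective quotients. For a chord $x=\{u,w\}$ of $G$, the basis of paths gives exact sequences
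\begin{gather}
0\rightarrow M_w^{>x}\rightarrow P_x\rightarrow M_u^{\geqslant x}\rightarrow0,\qquad
0\rightarrow M_w^{\leqslant x}\rightarrow I_x\rightarrow M_u^{<x}\rightarrow0,\label{short}\\
0\rightarrow P_x\rightarrow M_u\oplus M_w\rightarrow I_x\rightarrow0.\label{link}
\end{gather}
In \eqref{link} the first map sends $e_x$ to $(1,1)$, and the second is the difference of the maps $M_u\rightarrow M_u^{\leqslant x}\subseteq I_x$ and $M_w\rightarrow M_w^{\leqslant x}\subseteq I_x$.

Fix a corner $v$. We choose a walk $v=v_0,v_1,\ldots,v_\ell=v+1$ along chords $x_i=\{v_{i-1},v_i\}$ of $G$. If the side $\{v,v+1\}$ belongs to $G$, the walk is that side. If not, the walk follows the other sides of the cell containing $\{v,v+1\}$. These all belong to $G$: otherwise the segment joining the midpoints of two missing sides would separate the corners without meeting $G$. In both cases
\begin{itemize}
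\item $x_1$ is the least chord of $G$ at $v$,
\item $x_{i+1}$ is the immediate successor of $x_i$ at $v_i$, for $0<i<\ell$,
\item $x_\ell$ is the greatest chord of $G$ at $v+1$.
\end{itemize}
So the sequences \eqref{short} for $(u,w)=(v_{i-1},v_i)$ splice together into resolutions
\begin{gather*}
0\rightarrow P_{x_\ell}\rightarrow\cdots\rightarrow P_{x_1}\rightarrow M_v\rightarrow0,\\
0\rightarrow M_{v+1}\rightarrow I_{x_\ell}\rightarrow\cdots\rightarrow I_{x_1}\rightarrow0,
\end{gather*}
in which every differential is non-zero.

Thus every $M_v$ has finite projective and finite injective dimension. By \eqref{link}, so does every $I_x$ and every $P_x$. (This is a case of the fact that gentle algebras are Gorenstein \cite{GR}.) Hence $K^b(\proj\Lambda_G)$ and $K^b(\inj\Lambda_G)$ have the same essential image in $\mc{D}^b(\Lambda_G)$. The Nakayama functor $\nu$ is an equivalence from $\proj\Lambda_G$ to $\inj\Lambda_G$ with $\nu P_x=I_x$, so it induces an auto-equivalence of $\mc{K}(G)$.

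Each space $\Hom(I_{x_{i+1}},I_{x_i})$ is one dimensional. So $\nu$ takes the complex of projectives above to the complex of injectives, up to rescaling the differentials, and
$$\nu M_v\cong M_{v+1}[\ell-1].$$
All the $M_v$ therefore lie in one orbit of $\nu$, up to shift. Finally, if $\{v,v+1\}$ is an outer chord of $G$ then $\ell=1$ and $M_v\cong P_{\{v,v+1\}}$. So a power of $\nu$ followed by a shift takes $P_c$ to $P_d$.
\end{proof}

\begin{defn}
Write $G\sim G'$ if there is a triangle equivalence $\mc{K}(G')\rightarrow\mc{K}(G)$ taking $P_{c'}$ to $P_c$ for some outer chords $c'$ of $G'$ and $c$ of $G$.
\end{defn}

By proposition \ref{rotate}, such an equivalence then exists for \emph{every} choice of $c$ and $c'$. In particular $\sim$ is an equivalence relation.

\begin{prop}\label{glue}
If $G\sim G'$, then $G\#_{c,d}H\sim G'\#_{c',d}H$ for every diagram $H$ and all outer chords $c$, $c'$, $d$ of $G$, $G'$, $H$ respectively.
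\end{prop}

\begin{proof}
Put $\Lambda=\Lambda_{G\#H}$ and $\Lambda'=\Lambda_{G'\#H}$. Since $e_x\Lambda e_y=e_x\Lambda_Ge_y$ for $x,y\in G$, we may regard $\mc{K}(G)$ as the full subcategory of $\mc{K}(G\#H)$ of complexes built from the $P_x$ with $x\in G$. For $X\in\mc{K}(G)$ and $y\in H$, composition gives isomorphisms
\begin{equation}\label{factor2}
\begin{aligned}
\Hom(P_c,P_y)\otimes_k\Hom(X,P_c)&\cong\Hom(X,P_y),\\
\Hom(P_c,X)\otimes_k\Hom(P_y,P_c)&\cong\Hom(P_y,X).
\end{aligned}
\end{equation}
Indeed, by \eqref{factor} composition is bijective on each term of the $\Hom$ complexes, and we pass to cohomology.

Choose an equivalence $\Phi:\mc{K}(G')\rightarrow\mc{K}(G)$ and an identification $\Phi(P_{c'})=P_c$. For each chord $x$ of $G'\#H$ define an object of $\mc{K}(G\#H)$ by
$$T_x=\Phi(P_x)\quad\text{if }x\in G',\qquad\qquad T_x=P_x\quad\text{if }x\in H.$$
The two definitions agree on the glued chord. We claim that $T=\bigoplus_xT_x$ is a tilting complex with endomorphism algebra $\Lambda'$.

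The $T_x$ with $x\in G'$ generate $\mc{K}(G)$, and the remaining indecomposable projectives are summands of $T$. So $\add(T)$ generates $\mc{K}(G\#H)$. For $i\neq0$ we have $\Hom(T_x,T_y[i])=0$ when $x$ and $y$ both lie in $G'$ or both lie in $H$. The mixed cases follow from this by \eqref{factor2}, applied to shifts of the $\Phi(P_x)$. So $T$ is a tilting complex.

When $x$ and $y$ both lie in $G'$, or both lie in $H$, we have an identification $e_x\Lambda'e_y\cong\Hom(T_y,T_x)$, given by $\Phi$ in the first case and by the definition of $T$ in the second. Every relation of $\Lambda'$ lies in $Q_{G'}$ or in $Q_H$, so these identifications extend to a homomorphism $\Lambda'\rightarrow\End(T)$. On a mixed component $e_x\Lambda'e_y$ it is a tensor product of two of the identifications, by \eqref{factor} for $\Lambda'$ and by \eqref{factor2}. It is therefore an isomorphism.

Theorem \ref{rickard} now gives an equivalence $\mc{K}(G'\#H)\rightarrow\mc{K}(G\#H)$ taking $P_y$ to $P_y$ for all $y\in H$. By lemma \ref{pieces} there is an outer chord $y\neq d$ of $H$, and it is outer in both sums.
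\end{proof}

One more tilting complex is needed, to remove the relations from a line. The underlying derived equivalence is classical \cite{AH}.

\begin{lem}\label{line}
Let $V_t$, $t\geqslant2$, be the diagram of all $t$ chords at one corner of a $(t+1)$-gon. Then $V_t$ is a sum of $t-1$ copies of $L_2$, and $L_t\sim V_t$.
\end{lem}

\begin{proof}
For the first statement, cut $V_t$ along its diagonals. The algebra of $V_t$ is the path algebra of $1\rightarrow2\rightarrow\cdots\rightarrow t$, without relations. It is hereditary, so its simple modules lie in $\mc{K}(V_t)$ and generate it. Put $T_i=S_i[i-t]$. Then
$$\Hom(T_i,T_j[h])=\Ext^{h+j-i}(S_i,S_j)$$
is one dimensional if $h=0$ and $j\in\{i,i+1\}$, and is zero otherwise. So $\bigoplus_iT_i$ is a tilting complex with endomorphism algebra $\Lambda_{L_t}$. Its summand $T_t=S_t=P_t$ is the projective at an outer chord of $V_t$, and every chord of $L_t$ is outer. Theorem \ref{rickard} gives $L_t\sim V_t$.
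\end{proof}

\section{Reduction to normal form}\label{sec:normal}

Write $[G]$ for the class of a diagram $G$ under $\sim$.

\begin{lem}\label{semigroup}
The rule $[G][H]=[G\#H]$ is a well defined, commutative and associative product on classes of diagrams.
\end{lem}

\begin{proof}
The construction of the sum is symmetric in its two terms, which gives commutativity. If $G\sim G'$ and $H\sim H'$, two applications of proposition \ref{glue} give
$$G\#_{c,d}H\ \sim\ G'\#_{c',d}H\ \sim\ G'\#_{c',d'}H'$$
for all choices of outer chords. So the product is well defined. For associativity, glue $G_1$ and $G_3$ to two different outer chords of $G_2$. The resulting diagram represents both $([G_1][G_2])[G_3]$ and $[G_1]([G_2][G_3])$.
\end{proof}

\begin{thm}\label{normal}
Let $G$ be a diagram with $s$ chords and $r$ closed cells, all of which are $(m+2)$-gons. Then
$$[G]=[Z_{m+2}]^{\,r}\,[L_2]^{\,s-1-r(m+1)},$$
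where a factor with exponent zero is omitted.
\end{thm}

\begin{proof}
By lemmas \ref{pieces} and \ref{semigroup}, $[G]$ is the product of $[Z_{m+2}]^r$ and classes of lines. By lemma \ref{line} we have $[L_t]=[L_2]^{t-1}$. The number of chords minus one is additive on sums, and it equals $m+1$ for $Z_{m+2}$ and $t-1$ for $L_t$. So the exponents $t-1$ add up to $s-1-r(m+1)$.
\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
A triangle equivalence $K^b(\proj\Lambda)\simeq K^b(\proj\Lambda')$ induces an isomorphism of Grothendieck groups which preserves the Euler form
$$\langle X,Y\rangle=\sum_i(-1)^i\dim\Hom(X,Y[i]).$$
The indecomposable projectives form a basis of the Grothendieck group, and in this basis the form is given by the Cartan matrix, up to transposition. By theorem \ref{rickard}, the number of vertices and the nullity of the Cartan matrix modulo $2$ are therefore derived invariants.

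In particular, either condition in the theorem forces $\Lambda$ and $\Lambda'$ to have the same number of vertices. If this number is $1$, both algebras are $k$ and there is nothing to prove. Otherwise proposition \ref{model} gives $\Lambda\cong\Lambda_G$ and $\Lambda'\cong\Lambda_{G'}$, for diagrams with $s(G)=s(G')$ whose closed cells are $(m+2)$-gons. By lemma \ref{pieces}, $r(G)$ and $r(G')$ are the numbers of oriented $(m+2)$-cycles with full relations in the two quivers.

If $\Lambda$ and $\Lambda'$ are derived equivalent, then $r(G)=r(G')$ by lemma \ref{cartan}. Conversely, if $r(G)=r(G')$, then $G\sim G'$ by theorem \ref{normal}. So $\Lambda$ and $\Lambda'$ are derived equivalent by theorem \ref{rickard}.
\end{proof}

\begin{rem}
Any sum of $r$ copies of $Z_{m+2}$ and $s-1-r(m+1)$ copies of $L_2$ can serve as the normal form. Gluing the cycles in a chain and attaching a linearly oriented tail gives the one used in \cite[thm 4.1]{Mu}, so that result is recovered as well. The reduction never used that the cycles have equal length. It shows that any two diagrams with the same number of chords, and the same number of closed $p$-gons for each $p$, have derived equivalent algebras.
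\end{rem}

\end{document}
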